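# Geodesic distance on flag and Stiefel manifolds is NP-hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Wong and Lim gave matrix formulas for the geometry of flag manifolds, including one for the geodesic distance. That formula holds only for optimally chosen representatives. We determine the complexity of the true distance. For every fixed number $d\ge2$ of nested subspaces, it is NP-hard to approximate within an absolute constant factor. The same holds on complete flag manifolds and on Stiefel manifolds. For flags we also find a sharp threshold. If two flags are joined by a geodesic whose rotation angles are at most $\pi/2$, their distance is given by an explicit convex program and can be computed in polynomial time. With $\pi/2+1/n$ in place of $\pi/2$, the problem is NP-hard.

## 1. Introduction

### Setting

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_*$ for the Frobenius, spectral and nuclear norms. We put $\langle X,Y\rangle=\operatorname{tr}X^TY$ and $\operatorname{Sym}X=(X+X^T)/2$.

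Fix $0=n_0<n_1<\dots<n_d<n_{d+1}=n$. Let $\mathcal A$ be the space of block diagonal matrices with block sizes $n_i-n_{i-1}$, and let $E$ be the orthogonal projection onto $\mathcal A$. Put
$$\mathcal K=\mathcal A\cap O(n),\qquad \mathfrak m=\{B: B^T=-B,\ E(B)=0\}.$$

The flag manifold $\operatorname{Flag}(n_1,\dots,n_d;n)=O(n)/\mathcal K$ and the Stiefel manifold $V(p,n)=SO(n)/SO(n-p)$ carry their canonical metrics, induced by $\frac12\langle\cdot,\cdot\rangle$ [1, 2]. The geodesics of the flag manifold through $[I]$ are the curves $[e^{tB}]$ with $B\in\mathfrak m$. Since $\operatorname{dist}([P],[Q])=\operatorname{dist}([I],[P^TQ])$, we take the first flag to be $[I]$.

### Previous results

Ye, Wong and Lim [1] derived formulas for geodesics, parallel transport, gradients and Hessians. Their Proposition 4.8 (arXiv numbering) expresses $\operatorname{dist}([P],[Q])$ through the eigenvalue angles of $P^TQ$. This expression depends on the representatives. For example, $I$ and $\operatorname{diag}(-1,-1,1,\dots,1)$ represent the same flag, but the formula gives $\pi$. One must minimize over representatives, which is the alignment problem of Szwagier and Pennec [3]. For Grassmannians ($d=1$), one singular value decomposition solves it [2].

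Beyond that case, the best results I know are the following.

* **Algorithms.** Ma, Kirby and Peterson [4] and Nguyen [5] give numerical methods for flags, without guarantees of global optimality. For Stiefel manifolds, Zimmermann [6] and Mataigne, Zimmermann and Miolane [7] prove local linear convergence.
* **Short geodesics.** In quotients of the unitary group, minimality of geodesics in the spectral ball of radius $\pi/2$ goes back to Durán, Mata-Lorenzo and Recht [8] for the operator norm. Larotonda [9] extended it to unitarily invariant norms.
* **No closed form.** Wang and Lim [10] proved that the Stiefel distance has no Liouvillian formula when $2\le p\le n-2$. This does not exclude a fast algorithm.
* **Hardness of other problems.** Quadratic optimization on these manifolds is NP-hard [11], and so is the unbalanced Procrustes problem [12]. These results do not concern the distance. Indeed, the first holds on Grassmannians, where the distance is easy.

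### New results

Inputs are rational matrices with exactly orthonormal columns, and $n$ is part of the input. "NP-hard" means that a polynomial-time algorithm would imply $\mathrm P=\mathrm{NP}$.

**Theorem 1.** There is an absolute constant $\gamma>0$ such that approximating the geodesic distance within a factor $1+\gamma$ is NP-hard on each of the following families:

* (a) flag manifolds with $d$ steps, for every fixed $d\ge2$ (for $d=2$, already on $\operatorname{Flag}(k,2k;3k)$);
* (b) complete flag manifolds;
* (c) the Stiefel manifolds $V(p,2p)$.

In particular, computing a Riemannian logarithm to a small constant relative error is NP-hard on these families.

For the second theorem, define
$$f(c)=\begin{cases}\arccos^2c,&0\le c\le1,\\ \pi^2/4-\pi c+c^2,&-1\le c\le0,\end{cases}\qquad \Phi(H)=\operatorname{tr}f(\operatorname{Sym}(QH)),$$
where $H$ ranges over $\mathcal C=\{H\in\mathcal A:\|H\|_2\le1\}$. Let $\Pi$ be the nearest-point projection of $\mathcal A$ onto $\mathcal C$. It truncates the singular values of each block at $1$.

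**Theorem 2 (sharp threshold).**

(a) Suppose $[Q]=[e^B]$ for some unknown $B\in\mathfrak m$ with $\|B\|_2\le\rho$, where $0<\rho\le\pi/2$. Then $\Phi$ is convex, and
$$2\operatorname{dist}([I],[Q])^2=\|B\|^2=\min_{\mathcal C}\Phi .$$
The distance can be computed to $b$ bits in time polynomial in $b$ and the input size. Moreover, the iteration
$$H_0=0,\qquad H_{t+1}=\Pi\Big(H_t-\tfrac12E\big(Q^Tf'(\operatorname{Sym}(QH_t))\big)\Big)$$
satisfies, for $t\ge1$,
$$0\le\Phi(H_t)-\|B\|^2\le n/t,\qquad \|QH_t-e^B\|^2\le n(1+\rho\cot\rho)^{-t}.$$

(b) For every fixed $d\ge2$, and also for complete flags, computing the distance within $n^{-4}$ is NP-hard. This holds even under the promise that every minimizing geodesic $[e^{tB}]$, $0\le t\le1$, from $[I]$ to $[Q]$ has $\|B\|_2\le\pi/2+1/n$.

In view of [9], I claim no novelty for the minimality of the geodesic in part (a). The new points there are the exact convex formulation, the complexity bound and the global convergence rate.

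Theorem 1 is optimal up to the value of the constant, because a factor $\pi/2$ is easy to achieve (§2). I have not tried to optimize $\gamma$, and the proof gives a very small value. Only the canonical metrics are treated.

## 2. Preliminaries

All constants in $O(\cdot)$ are absolute. In particular, they do not depend on the dimension. For a matrix, $O(t)$ refers to the spectral norm. The parameters $\varepsilon,\eta,\zeta$ are positive and smaller than a suitable absolute constant.

A *complex structure* is a skew-symmetric orthogonal matrix. It has determinant $1$. We write $\{X,Y\}=XY+YX$ and
$$\omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For skew $Z$, the Cayley transform $\operatorname{cay}Z=(I-Z/2)^{-1}(I+Z/2)$ lies in $SO(n)$. It is rational when $Z$ is, and it equals $I+Z+Z^2/2+O(\|Z\|_2^3)$.

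### The distance as a minimum

Put $g(c)=\arccos^2c$. For $U\in O(n)$, let
$$F(U)=\operatorname{tr}g(\operatorname{Sym}U).$$
This is the sum of the squared principal arguments of the eigenvalues of $U$. If $U\in SO(n)$, then $F(U)$ is the least value of $\|X\|^2$ over skew $X$ with $e^X=U$. That is twice the squared distance from $I$ to $U$ in $SO(n)$.

Distance in a Riemannian quotient is the distance between fibres. Hence, for flags and for Stiefel manifolds respectively,
$$2\operatorname{dist}([I],[Q])^2=\min_{U\in Q\mathcal K\cap SO(n)}F(U),\qquad 2\operatorname{dist}(X,Y)^2=\min_{U\in SO(n),\ UX=Y}F(U).\tag{1}$$
Both quantities are at most $\pi^2n$.

We also have $\|U-I\|\le\sqrt{F(U)}\le\frac\pi2\|U-I\|$. Minimizing $\|U-I\|$ over either set in (1) is a classical Procrustes problem, solved by singular value decompositions. This gives the factor $\pi/2$ mentioned above.

### Convexity

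The series
$$g(c)=\sum_{k\ge1}\frac{2^{k+1}(1-c)^k}{k^2\binom{2k}k}$$
shows that $g''$ is decreasing and that $g''\ge2/3$. Also $g(0)=\pi^2/4$, $g'(0)=-\pi$ and $g''(0)=2$. Consequently $f\le g$, $0\le f''\le2$, and
$$F(U)\ge n\pi^2/4-\pi\operatorname{tr}U+\tfrac13\|\operatorname{Sym}U\|^2.\tag{2}$$

Let $C,C'$ be symmetric matrices with orthonormal eigenpairs $(\lambda_i,u_i)$ and $(\lambda'_j,u'_j)$. Then
$$\operatorname{tr}\varphi(C')-\operatorname{tr}\varphi(C)-\langle\varphi'(C),C'-C\rangle=\sum_{i,j}(u_i^Tu_j')^2\big[\varphi(\lambda_j')-\varphi(\lambda_i)-\varphi'(\lambda_i)(\lambda_j'-\lambda_i)\big].\tag{3}$$
This is nonnegative if $\varphi$ is convex (Klein's inequality). It is at most $\|C'-C\|^2$ if $\varphi''\le2$.

### Two elementary lemmas

**Lemma 3 (rounding).** Let $U$ be orthogonal, with square diagonal blocks $U_{aa}$. Let $b$ be the Frobenius norm of its off-diagonal part. There are orthogonal $V_a$ with $\sum_a\|U_{aa}-V_a\|^2\le b^2$. If $U$ is skew and the blocks have even order, the $V_a$ can be taken to be complex structures.

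*Proof.* Take orthogonal polar factors. In the skew case, the real normal form lets us choose them skew. Summing over the singular values $s\in[0,1]$ of the diagonal blocks gives $\sum(1-s)^2\le\sum(1-s^2)=b^2$. ∎

**Lemma 4 (penalty).** Let $\mathcal M\subset\mathcal S$ be nonempty compact subsets of a Euclidean space. Let $P\ge0$ be continuous on $\mathcal S$ and vanish on $\mathcal M$. Suppose every $x\in\mathcal S$ is within $O(\sqrt{P(x)})$ of $\mathcal M$. If $h$ is $L$-Lipschitz on $\mathcal S$ and $t>0$, then
$$\min_{\mathcal S}(P+th)=t\min_{\mathcal M}h+O(t^2L^2).$$

*Proof.* Restricting to $\mathcal M$ gives the upper bound. At distance $\delta$ from $\mathcal M$, we have $P+th\ge t\min_{\mathcal M}h+c\delta^2-tL\delta$ for an absolute $c>0$. Minimize over $\delta$. ∎

Penalizing onto a hypercube is a standard device; see for example [12]. Here it is essential that all constants be independent of the dimension.

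### Two cited facts

Let $G$ be the adjacency matrix of a graph with $N$ vertices and maximum degree at most $3$, so that $\|G\|_2\le3$. For $s\in\{\pm1\}^N$, let $u(s)$ be the number of edges whose ends have equal signs. Let $\mu=\min_su(s)$.

**Fact A** (APX-hardness of Max-Cut in degree three [13]). There is $\alpha>0$ such that computing $\mu/N$ within $\alpha$ is NP-hard.

**Fact B** (Selberg's expanders; see [14, §4.4]). Let $r$ be an odd prime, and let
$$g_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
In any orthogonal representation of $SL_2(\mathbb F_r)$, let $\bar x$ be the projection of $x$ onto the invariant vectors. Then $\|x-\bar x\|=O(\|g_1x-x\|+\|g_2x-x\|)$.

Each of our reductions constructs, in polynomial time, an instance with
$$2\operatorname{dist}^2=a+\lambda(\mu/N+e),\qquad|e|\le\alpha/2.\tag{4}$$
The numbers $a$ and $\lambda>0$ are explicit and can be computed to any accuracy in polynomial time. By Fact A, computing $2\operatorname{dist}^2$ within $\alpha\lambda/4$ is then NP-hard. If also $\operatorname{dist}^2=O(\lambda)$, approximation within some absolute factor $1+\gamma$ is NP-hard. We may assume that $N$ is large.

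## 3. Proof of Theorem 2(a)

The gradient of $\Phi$ in $\mathcal A$ is $\nabla\Phi(H)=E(Q^Tf'(\operatorname{Sym}(QH)))$. By (3), for $H,H'\in\mathcal C$,
$$0\le\Phi(H')-\Phi(H)-\langle\nabla\Phi(H),H'-H\rangle\le\|H'-H\|^2.\tag{5}$$
In particular, $\Phi$ is convex.

**Exactness.** Put $H_*=Q^Te^B\in\mathcal K$, $\Theta=(B^TB)^{1/2}$ and $\kappa=\rho\cot\rho\ge0$. We have
$$e^B=\cos\Theta+\frac{\sin\Theta}{\Theta}B,\qquad \operatorname{Sym}e^B=\cos\Theta\succeq0.$$
Hence $\Phi(H_*)=\|B\|^2$ and $f'(\cos\Theta)e^B=-2(\Theta\cot\Theta+B)$.

For $H\in\mathcal C$, put $h=H_*^TH\in\mathcal C$, so that $QH=e^Bh$. Since $E(B)=0$, we have $\operatorname{tr}(B(h-I))=0$. Moreover, $\Theta\cot\Theta\succeq\kappa I$ and $I-\operatorname{Sym}h\succeq0$. Therefore (5) gives
$$\Phi(H)-\|B\|^2\ge2\operatorname{tr}\big(\Theta\cot\Theta\,(I-h)\big)\ge2\kappa\operatorname{tr}(I-h)\ge\kappa\|H-H_*\|^2.\tag{6}$$
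The last step uses $\|h\|^2\le n$.

Thus $\min_{\mathcal C}\Phi=\|B\|^2$. For $H\in\mathcal K$ we have $F(QH)\ge\Phi(H)$, with equality at $H_*$. So (1) gives $2\operatorname{dist}^2=\|B\|^2$.

**Complexity.** The convex body $\mathcal C$ lies between the Frobenius balls of radii $1$ and $\sqrt n$ in $\mathcal A$, and it has a polynomial-time membership test. Extend $f$ by its tangent lines outside $[-1,1]$. Then $\Phi$ is convex on $\mathcal A$ and can be evaluated to any number of bits in polynomial time. The ellipsoid method [15, Theorem 4.3.13] therefore computes its minimum over $\mathcal C$ to any number of bits in polynomial time.

**Convergence.** We use the standard analysis of projected gradient descent. The point $H_{t+1}$ minimizes
$$\psi(H)=\Phi(H_t)+\langle\nabla\Phi(H_t),H-H_t\rangle+\|H-H_t\|^2$$
over $\mathcal C$. So $\psi(H)\ge\psi(H_{t+1})+\|H-H_{t+1}\|^2$ for $H\in\mathcal C$. With (5), this gives
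$$\Phi(H_{t+1})\le\Phi(H)+\|H-H_t\|^2-\|H-H_{t+1}\|^2.$$
Taking $H=H_t$ shows that $\Phi(H_t)$ is nonincreasing. Taking $H=H_*$ and summing gives the bound $n/t$, since $\|H_*\|^2=n$. Taking $H=H_*$ and using (6) gives
$$(1+\kappa)\|H_{t+1}-H_*\|^2\le\|H_t-H_*\|^2.$$
Since $\|QH_t-e^B\|=\|H_t-H_*\|$, the proof is complete. ∎

## 4. Max-Cut with eight orthogonal blocks

The minimizations in (1) may involve only a few large orthogonal blocks. We therefore need to encode $N$ signs using a bounded number of blocks.

**Proposition 5.** Given $G$ and a rational $\eta$, one can construct in polynomial time an integer $m=O(N^2)$ and a symmetric rational $m\times m$ matrix $\Gamma=O(1)$ with the following properties. The matrix consists of $8\times8$ blocks of equal even order, and its diagonal blocks vanish. Both numbers
$$\Lambda_O=\min_{U\text{ block diagonal, orthogonal}}\|\{U,\Gamma\}\|^2,\qquad \Lambda_J=\min_{J\text{ block diagonal, complex structure}}\|\{J,\Gamma\}\|^2$$
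equal $2\eta^2m\,(\mu/N+O(\eta^2))$.

*Proof.* **Step 1: three matrices that force diagonality.** We use a Cayley expander acting by conjugation, as in Harrow's construction of quantum expanders [16].

Let $\ell$ be least with $2^\ell>N$. Choose a prime $2^\ell<r<2^{\ell+1}$, and put $M=r+1$. Identify $2^\ell$ of the $M$ points of the projective line over $\mathbb F_r$ with $\mathbb F_2^\ell$. Identify the vertices of the graph with distinct nonzero vectors in $\mathbb F_2^\ell$. For a vertex $v$, put $\chi(x,v)=(-1)^{x\cdot v}$ when $x\in\mathbb F_2^\ell$, and $\chi(x,v)=0$ at the other points $x$.

On $\mathbb R^M\otimes\mathbb R^N$, let $T_1,T_2$ be the permutation matrices of $g_1,g_2$ on the projective line, tensored with $I_N$. Let $T_3=\operatorname{diag}(\chi(x,v))$. We claim that every matrix $X$ satisfies
$$\min_{z\in\mathbb R^N}\|X-I_M\otimes\operatorname{diag}z\|=O\Big(\sum_{i=1}^3\|[T_i,X]\|\Big).\tag{7}$$

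Let $\bar X$ be the average of $X$ under conjugation by $SL_2(\mathbb F_r)$. Fact B bounds $\|X-\bar X\|$ by the right side of (7). Hence the same bound holds for $\|[T_3,\bar X]\|$.

The action on the projective line is 2-transitive. So the $((x,u),(y,v))$ entry of $\bar X$ is a number $a_{uv}$ when $x=y$, and a number $b_{uv}$ when $x\ne y$. Orthogonality of characters gives
$$\sum_x(\chi(x,u)-\chi(x,v))^2=2^{\ell+1}\ge M\qquad(u\neq v),$$
$$\sum_{x\ne y}(\chi(x,u)-\chi(y,v))^2\ge2\cdot4^\ell-2\cdot2^\ell\ge M^2/4\qquad(\text{all }u,v).$$
It follows that
$$\|[T_3,\bar X]\|^2\ge M\sum_{u\ne v}a_{uv}^2+\frac{M^2}4\sum_{u,v}b_{uv}^2\ge\frac14\|\bar X-I_M\otimes\operatorname{diag}(a_{vv})\|^2.$$
This proves (7).

**Step 2: five anticommutation relations that force signs.** Put
$$R_i=T_i\otimes\sigma_3\ (i=1,2,3),\qquad R_4=I\otimes\sigma_1,\qquad R_5=I\otimes\sigma_3.$$
For $s\in\{\pm1\}^N$, put $J_s=I_M\otimes\operatorname{diag}(s)\otimes\omega$. This is a complex structure, and it anticommutes with all five $R_i$.

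Conversely, let $V$ be orthogonal and put $\delta=\sum_i\|\{V,R_i\}\|$. Write
$$V=X_0\otimes I+X_1\otimes\sigma_1+X_3\otimes\sigma_3+X\otimes\omega.$$
The anticommutators with $R_4$ and $R_5$ show that $X_0,X_1,X_3$ have Frobenius norm $O(\delta)$. For $i\le3$ we have $\{X\otimes\omega,R_i\}=[X,T_i]\otimes\omega\sigma_3$. So by (7), $V$ is within $O(\delta)$ of some $I_M\otimes\operatorname{diag}(z)\otimes\omega$.

A nearest orthogonal matrix to the latter is its polar factor $J_s$, where $s$ is a sign vector of $z$. Since $V$ is orthogonal, the triangle inequality gives
$$\|V-J_s\|=O(\delta).\tag{8}$$

**Step 3: the matrix $\Gamma$.** Let $\hat G=I_M\otimes G\otimes I_2$. Use blocks of order $2MN$, indexed by $0,\dots,7$, so that $m=16MN$. The nonzero blocks of $\Gamma$ above the diagonal are
$$\Gamma_{0j}=R_j\ (1\le j\le5),\qquad\Gamma_{06}=\eta\hat G,\qquad\Gamma_{j7}=I\ (0\le j\le6).$$

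For orthogonal $U=\operatorname{diag}(U_0,\dots,U_7)$, the $(a,b)$ and $(b,a)$ blocks of $\{U,\Gamma\}$ have equal norms. Thus $\|\{U,\Gamma\}\|^2=2P+2\eta^2h$, where
$$P=\sum_{j=0}^6\|U_j+U_7\|^2+\sum_{j=1}^5\|U_0R_j+R_jU_j\|^2,\qquad h=\|U_0\hat G+\hat GU_6\|^2.$$

The function $P$ vanishes on the set $\mathcal M$ of complex structures $\operatorname{diag}(J_s,\dots,J_s,-J_s)$. In general, $U_1,\dots,U_6$ and $-U_7$ are within $2\sqrt P$ of $U_0$, and so $\|\{U_0,R_j\}\|\le3\sqrt P$. By (8), $U$ is within $O(\sqrt P)$ of $\mathcal M$.

The function $h$ is $O(\sqrt m)$-Lipschitz. On $\mathcal M$ it equals
$$2M\|\{\operatorname{diag}s,G\}\|^2=16M\,u(s)=m\,u(s)/N.$$
Lemma 4, applied to either feasible set, finishes the proof. ∎

From now on, $D=\operatorname{diag}(1,2,\dots,8)\otimes I_{m/8}$.

## 5. Hardness for flags

We perturb a pair of flags joined by many minimizing geodesics, all of whose rotation angles equal $\pi/2$.

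### 5.1 A second-order expansion

**Lemma 6.** Let $J_\circ$ be a complex structure with $E(J_\circ)=0$. Let $\mathcal J\subset J_\circ\mathcal K$ be a nonempty compact set of complex structures. Let $Z=O(1)$ be skew. For each $J\in\mathcal J$, let $K_J=O(1)$ be a skew element of $\mathcal A$, and put $W_J=ZJ+JK_J$. Assume that:

* (i) every $X\in J_\circ\mathcal K$ is within Frobenius distance $3\|\operatorname{Sym}X\|$ of $\mathcal J$;
* (ii) $\operatorname{tr}(ZJ)=0$ for all $J\in\mathcal J$;
* (iii) $\Psi_J=E\big(2(\operatorname{Sym}W_J)J-\pi W_J\big)$ is symmetric for all $J\in\mathcal J$.

Put
$$q(J)=\|\operatorname{Sym}W_J\|^2-\pi\operatorname{tr}(ZJK_J),\qquad Q=\operatorname{cay}(\varepsilon Z)J_\circ.$$
Then every $U\in Q\mathcal K$, of either determinant, with $F(U)\le2\operatorname{dist}([I],[Q])^2$ satisfies
$$F(U)=\frac{n\pi^2}4+\varepsilon^2\inf_{\mathcal J}q+O(\varepsilon^3n),\qquad\|\operatorname{Sym}U\|=O(\varepsilon\sqrt n).\tag{9}$$
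In particular, the first expansion holds for $2\operatorname{dist}([I],[Q])^2$.

*Proof.* Each $J\in\mathcal J$ has $E(J)=0$. So $\operatorname{tr}(JX)=0$ for all $X\in\mathcal A$.

**Upper bound.** Fix $J$ and drop the subscripts on $K,W,\Psi$. The matrix $V_J=\operatorname{cay}(\varepsilon Z)Je^{\varepsilon K}$ lies in $Q\mathcal K\cap SO(n)$, and
$$V_J=J+\varepsilon W+\varepsilon^2\big(\tfrac12Z^2J+ZJK+\tfrac12JK^2\big)+O(\varepsilon^3).$$
Here $\operatorname{tr}J=\operatorname{tr}W=0$. Also $\operatorname{tr}(Z^2J)=\operatorname{tr}(JK^2)=0$, because $Z^2$ and $K^2$ are symmetric. Finally, $\operatorname{Sym}V_J=\varepsilon\operatorname{Sym}W+O(\varepsilon^2)$. Expanding $g$ at $0$ gives
$$F(V_J)=n\pi^2/4+\varepsilon^2q(J)+O(\varepsilon^3n).\tag{10}$$
By (1), this proves the upper bound on $F(U)$.

**Localization.** Write $U=\operatorname{cay}(\varepsilon Z)X$ with $X\in J_\circ\mathcal K$. Choose $J\in\mathcal J$ nearest to $X$. Write $X=Jh_1$ with $h_1\in\mathcal K$, and put $\delta=\|h_1-I\|$. By (i),
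$$\delta\le3\|\operatorname{Sym}U\|+O(\varepsilon\sqrt n).$$
By (ii),
$$\operatorname{tr}U=\varepsilon\operatorname{tr}\big(ZJ(h_1-I)\big)+O(\varepsilon^2n)=O(\varepsilon\sqrt n\,\delta+\varepsilon^2n).$$
We already know that $F(U)\le n\pi^2/4+O(\varepsilon^2n)$. So (2) gives $\|\operatorname{Sym}U\|^2=O(\varepsilon\sqrt n\,\delta+\varepsilon^2n)$. Hence $\delta$ and $\|\operatorname{Sym}U\|$ are both $O(\varepsilon\sqrt n)$.

**Lower bound.** We have $U=V_Jh$, where $h=e^{-\varepsilon K}h_1\in\mathcal K$ and $\|h-I\|=O(\varepsilon\sqrt n)$. By (3),
$$F(U)\ge F(V_J)+\operatorname{tr}\big(g'(\operatorname{Sym}V_J)V_J(h-I)\big).$$
Moreover,
$$g'(\operatorname{Sym}V_J)V_J=-\pi J+\varepsilon\big(2(\operatorname{Sym}W)J-\pi W\big)+O(\varepsilon^2).$$

The first term contributes $0$ to the trace. The last contributes $O(\varepsilon^2\sqrt n\,\|h-I\|)=O(\varepsilon^3n)$. For the middle term, use (iii) and the identity $\operatorname{Sym}(h-I)=-\frac12(h-I)^T(h-I)$. Its contribution is
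$$\varepsilon\operatorname{tr}(\Psi(h-I))=-\tfrac\varepsilon2\operatorname{tr}\big(\Psi(h-I)^T(h-I)\big)=O(\varepsilon^3n),$$
since $\Psi=O(1)$. Together with (10), this proves (9). ∎

### 5.2 Complete flags

Here $\mathcal K$ consists of the diagonal sign matrices. Take $n=2N$ and
$$J_\circ=I_N\otimes\omega,\qquad\mathcal J=\{\operatorname{diag}(s)\otimes\omega:s\in\{\pm1\}^N\},\qquad Z=G\otimes\omega,\qquad K_J=0.$$

Each $2\times2$ diagonal block of $X\in J_\circ\mathcal K$ is $\pm\omega$ or $\pm\sigma_1$. If $b$ blocks are of the second kind, then $\|\operatorname{Sym}X\|=\sqrt{2b}$, and $X$ is at distance $2\sqrt b$ from $\mathcal J$. This proves (i).

We have $ZJ=-G\operatorname{diag}(s)\otimes I_2$, which gives (ii) and $q(J)=4u(s)$. Condition (iii) holds because diagonal matrices are symmetric. Therefore
$$2\operatorname{dist}^2=n\pi^2/4+4\varepsilon^2N\,(\mu/N+O(\varepsilon)).\tag{11}$$
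For a small rational constant $\varepsilon$, this has the form (4) with $\operatorname{dist}^2=O(\lambda)$. **Theorem 1(b) follows.**

### 5.3 Two-step flags

Split $\mathbb R^{6m}$ into six copies of $\mathbb R^m$, labelled $x_i,y_i$ for $i\in\mathbb Z/3$. The three blocks defining $\mathcal A$ are $y_{i-1}\oplus x_i$, so the manifold is $\operatorname{Flag}(2m,4m;6m)$. For calculations we group the coordinates differently, into the three *cells* $x_i\oplus y_i$.

Put
$$\Omega(U)=\begin{pmatrix}0&-U^T\\U&0\end{pmatrix}.$$
Let $\mathcal J$ consist of the cell-diagonal matrices $J=\operatorname{diag}(\Omega(U_0),\Omega(U_1),\Omega(U_2))$ with $U_i\in O(m)$. Let $J_\circ$ be the one with all $U_i=I$. Then $E(J_\circ)=0$. Also $\mathcal J\subset J_\circ\mathcal K$, because $\Omega(U)=\Omega(I)\operatorname{diag}(U,U^T)$.

**Condition (i).** A matrix $H\in\mathcal K$ has diagonal cells $\operatorname{diag}(H_i,H_i')$. Its other nonzero blocks lie in positions $(y_{i-1},x_i)$ and $(x_i,y_{i-1})$. Let $b$ be their total Frobenius norm.

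In $J_\circ H$, these blocks move, up to sign, to positions $(x_{i-1},x_i)$ and $(y_i,y_{i-1})$. The transposed positions contain zeros, because $i-1\ne i+1$ in $\mathbb Z/3$. Hence
$$2\|\operatorname{Sym}(J_\circ H)\|^2=a^2+b^2,\qquad\text{where } a^2=\sum_i\|H_i-H_i'^T\|^2.$$
Lemma 3 gives orthogonal $U_i$ with $\sum_i\|H_i-U_i\|^2\le b^2$. The corresponding $J$ satisfies
$$\|J_\circ H-J\|^2\le2b^2+(a+b)^2\le8\|\operatorname{Sym}(J_\circ H)\|^2.$$
This proves (i).

**The perturbation.** Let $A_i,B_i=O(1)$ be $m\times m$ matrices, to be chosen below. For $J\in\mathcal J$, put
$$\Delta_i=B_iU_i-U_{i-1}A_i,\qquad\Sigma_i=B_iU_i+U_{i-1}A_i,\qquad L_i=\tfrac\pi2\Sigma_i.$$
Define skew matrices $Z$ and $K=K_J$, with zero diagonal cells, by
$$Z_{i-1,i}=\begin{pmatrix}-A_i&0\\0&B_i\end{pmatrix},\qquad K_{i-1,i}=\begin{pmatrix}0&0\\-L_i&0\end{pmatrix}.$$
Then $K\in\mathcal A$, and $Z$ does not depend on $J$. The diagonal cells of $ZJ$ and $W$ vanish. In particular, (ii) holds.

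Fix $i$. Write $U=U_i$ and $V=U_{i-1}$, and drop the index on $A,B,L,\Delta$. Multiplication gives
$$W_{i-1,i}=\begin{pmatrix}V^TL&AU^T\\BU&0\end{pmatrix},\qquad W_{i,i-1}=\begin{pmatrix}0&-A^TV^T\\-B^TV&UL^T\end{pmatrix}.$$
In each of these, the antidiagonal comes from $ZJ$ and the diagonal from $JK$. Hence
$$(2\operatorname{Sym}W)_{i-1,i}=\begin{pmatrix}V^TL&-V^T\Delta U^T\\\Delta&LU^T\end{pmatrix}.$$

**Condition (iii).** The only possibly nonzero blocks of $\Psi_J$ are in positions $(y_{i-1},x_i)$ and $(x_i,y_{i-1})$. They equal, respectively,
$$L-\pi BU=-\tfrac\pi2\Delta,\qquad-L^T+\pi A^TV^T=-\tfrac\pi2\Delta^T.$$
So $\Psi_J$ is symmetric.

**The value of $q$.** The same formulas give
$$\|\operatorname{Sym}W\|^2=\sum_i\big(\|L_i\|^2+\|\Delta_i\|^2\big),\qquad\operatorname{tr}(ZJK)=\sum_i\langle\Sigma_i,L_i\rangle.$$
Since $\|\Sigma_i\|^2+\|\Delta_i\|^2=2\|A_i\|^2+2\|B_i\|^2$, we obtain
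$$q(J)=\Big(1+\frac{\pi^2}4\Big)\sum_i\|\Delta_i\|^2-\frac{\pi^2}2\sum_i\big(\|A_i\|^2+\|B_i\|^2\big).\tag{12}$$

**Encoding the graph.** Take $\Gamma$ from Proposition 5, and choose
$$A_1=B_1=I,\qquad A_2=B_2=D,\qquad -A_0=B_0=\eta^2\Gamma.$$
Then $\sum_i\|\Delta_i\|^2=P+\eta^4h$, where
$$P=\|U_1-U_0\|^2+\|DU_2-U_1D\|^2,\qquad h=\|\Gamma U_0+U_2\Gamma\|^2.$$
The function $P$ vanishes on the set $\mathcal M$ of triples $(U,U,U)$ in which $U$ is orthogonal and block diagonal for the eight blocks of $\Gamma$.

We check the growth hypothesis of Lemma 4. We have
$$\{D,U_2-U_1\}=\Delta_2-U_2\Delta_2^TU_1.$$
Since $D\succeq I$ is diagonal, this gives $\|U_2-U_1\|\le\|\Delta_2\|$. Hence
$$\|[D,U_2]\|=\|\Delta_2+(U_1-U_2)D\|\le9\|\Delta_2\|.$$
Distinct eigenvalues of $D$ differ by at least $1$, so the off-diagonal blocks of $U_2$ have total norm at most $9\|\Delta_2\|$. By Lemma 3, the triple $(U_0,U_1,U_2)$ is within $O(\sqrt P)$ of $\mathcal M$.

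The function $h$ is $O(\sqrt m)$-Lipschitz. So Lemma 4 and Proposition 5 give
$$\min\sum_i\|\Delta_i\|^2=\eta^4\Lambda_O+O(\eta^8m)=2\eta^6m\,(\mu/N+O(\eta^2)).$$
By (9) and (12), for every rational $\varepsilon\le\eta^8$,
$$2\operatorname{dist}^2=a+\Big(2+\frac{\pi^2}2\Big)\varepsilon^2\eta^6m\,(\mu/N+O(\eta^2)),\tag{13}$$
where now
$$a=\tfrac32m\pi^2-\tfrac12\pi^2\varepsilon^2\sum_i\big(\|A_i\|^2+\|B_i\|^2\big).$$

### 5.4 Proofs of Theorems 1(a) and 2(b)

For $d>2$, append $d-2$ blocks of size one, and replace $Q$ by $Q\oplus I_{d-2}$. A minimizer in (1) has the form $U\oplus\Sigma$, where $U\in Q\mathcal K$ and $\Sigma$ is a diagonal sign matrix. Let $\nu$ be the number of negative entries of $\Sigma$. Appending identity blocks cannot increase the distance, so
$$F(U)\le F(U)+\pi^2\nu=F(U\oplus\Sigma)\le2\operatorname{dist}([I],[Q])^2.$$
Lemma 6 applies to $U$, whatever its determinant. It shows that the two ends of this chain differ by $O(\varepsilon^3m)$. Hence (13) holds for every $d\ge2$, with the same constants, and $\nu=O(\varepsilon^3m)$.

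Fix a rational $\eta$ so small that the term $O(\eta^2)$ in (13) is at most $\alpha/2$ in absolute value. With $\varepsilon=\eta^8$, we obtain (4) with $\lambda$ an absolute constant multiple of $m$. Since $2\operatorname{dist}^2\le6\pi^2m$, **Theorem 1(a) follows.**

For Theorem 2(b), keep $\eta$ and take $\varepsilon=\eta^8n^{-2}$ in (13) or (11), where $n$ is the total dimension. Then $\lambda$ has order $n^{-3}$. An error $n^{-4}$ in the distance causes an error $O(n^{-7/2})$ in $2\operatorname{dist}^2$. For large $n$, this is below $\alpha\lambda/4$.

It remains to verify the promise. Let $B$ generate a minimizing geodesic. Then $e^B$ is a minimizer in (1), and $\|B\|^2=F(e^B)$. This forces $\|B\|_2\le\pi$, so $\cos\|B\|_2$ is the least eigenvalue of $\operatorname{Sym}e^B$. For large $n$ we have $\nu=0$, and (9) gives
$$\cos\|B\|_2\ge-O(\varepsilon\sqrt n).$$
Thus $\|B\|_2\le\pi/2+O(n^{-3/2})\le\pi/2+1/n$. **Theorem 2(b) follows.** ∎

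## 6. Hardness for Stiefel manifolds

Here we perturb a pair of antipodal frames. The graph appears in the fourth-order term of the squared distance.

**Lemma 7.** For $U,V\in SO(n)$ and skew $X,Y$,
$$|F(U)-F(V)|\le\pi^2\|U-V\|_*,\qquad\|e^{X+Y}-e^Xe^Y\|_*\le\tfrac12\|[X,Y]\|_*\le\|X\|\,\|Y\|.$$

*Proof.* Write $V=Ue^X$ with $X$ skew and $\|X\|_2\le\pi$. Then $\|X\|_*\le\frac\pi2\|U-V\|_*$.

The function $e^{i\theta}\mapsto\theta^2$, for $|\theta|\le\pi$, is $2\pi$-Lipschitz on the circle. Its Fejér means $\varphi$ converge to it uniformly, and their angular derivatives are bounded by $2\pi$. Termwise differentiation gives
$$\Big|\frac d{dt}\operatorname{tr}\varphi(Ue^{tX})\Big|\le2\pi\|X\|_*.$$
Integrating and passing to the limit proves the first bound.

The second is the usual Trotter estimate. Integrate
$$\frac d{dt}\,e^{-t(X+Y)}e^{tX}e^{tY}=e^{-t(X+Y)}[e^{tX},Y]e^{tY},$$
using $\|[e^{tX},Y]\|_*\le t\|[X,Y]\|_*$. ∎

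Let $A=O(1)$ be a skew $m\times m$ matrix, and recall that $m$ is even. Put $R=(-I_m)\oplus I_m$ and $\hat A=\varepsilon^4A\oplus0$. Define $X,Y\in V(m,2m)$ by
$$[X,\ X_\perp]=\operatorname{cay}\begin{pmatrix}0&\varepsilon D\\-\varepsilon D&0\end{pmatrix},\qquad Y=R\operatorname{cay}(\hat A)X.$$

**Lemma 8.** With $J$ ranging over all complex structures on $\mathbb R^m$,
$$2\operatorname{dist}(X,Y)^2=m\pi^2-\varepsilon^4\max_J\big(2\pi\langle A,J\rangle+\pi^2\|DJD\|^2\big)+O(\varepsilon^5m).$$

*Proof.* We have
$$X_\perp=\begin{pmatrix}\varepsilon D'\\ C\end{pmatrix},$$
where $D'=D+O(\varepsilon^2)$ and $C=I+O(\varepsilon^2)$ are diagonal, and $\|C\|_2\le1$.

The rotations taking $X$ to $Y$ are exactly the matrices
$$U=R\operatorname{cay}(\hat A)e^{\Xi},\qquad\Xi=X_\perp KX_\perp^T,$$
with $K$ skew and $\|K\|_2\le\pi$. Split $\Xi=\Xi_d+\Xi_o$ into its block diagonal and block off-diagonal parts. Then
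$$\Xi_d=\varepsilon^2D'KD'\oplus CKC,\qquad\|\Xi_d\|\le\|K\|\le\pi\sqrt m,\qquad\|\Xi_o\|=O(\varepsilon\|K\|).$$

We make four successive replacements in $U$. The first error bound comes from Taylor expansion, and the others from Lemma 7.

| Replacement | Error in nuclear norm |
|---|---|
| $\operatorname{cay}\hat A\to e^{\hat A}$ | $O(\varepsilon^{12}m)$ |
| $e^\Xi\to e^{\Xi_o/2}e^{\Xi_d}e^{\Xi_o/2}$ | $O(\varepsilon\lVert K\rVert^2)$ |
| $e^{\hat A}e^{\Xi_o/2}\to e^{\Xi_o/2}e^{\hat A}$ | $O(\varepsilon^5m)$ |
| $e^{\hat A}e^{\Xi_d}\to e^{\hat A+\Xi_d}$ | $O(\varepsilon^6m)$ |

In the last row, only the first diagonal block contributes to the commutator.

Since $Re^{\Xi_o/2}=e^{-\Xi_o/2}R$, the resulting matrix is conjugate to $(-e^{\Theta_1})\oplus e^{\Theta_2}$, where
$$\Theta_1=\varepsilon^4A+\varepsilon^2D'KD',\qquad\Theta_2=CKC.$$
Both have spectral norm at most $\pi$. So the value of $F$ at this matrix is
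$$m\pi^2-2\pi\|\Theta_1\|_*+\|\Theta_1\|^2+\|\Theta_2\|^2.$$

Here $\|\Theta_1\|^2=O(\varepsilon^8m+\varepsilon^4\|K\|^2)$ and $\|\Theta_2\|^2=(1+O(\varepsilon^2))\|K\|^2$. Replacing $D'$ by $D$ changes $\|\Theta_1\|_*$ by
$$O(\varepsilon^4\sqrt m\,\|K\|)=O(\varepsilon^7m+\varepsilon\|K\|^2).$$
Lemma 7 therefore gives, uniformly in $K$,
$$F(U)=m\pi^2-2\pi\|\varepsilon^4A+\varepsilon^2DKD\|_*+(1+O(\varepsilon))\|K\|^2+O(\varepsilon^5m).$$

For a skew matrix $\Theta$ of even order, $\|\Theta\|_*=\max_J\langle\Theta,J\rangle$. For fixed $J$ and $\beta=1\pm O(\varepsilon)$,
$$\min_K\big(\beta\|K\|^2-2\pi\varepsilon^2\langle K,DJD\rangle\big)=-\pi^2\varepsilon^4\|DJD\|^2/\beta.$$
This minimum is attained at $K=\pi\varepsilon^2DJD/\beta$, which is admissible. Since $\|DJD\|^2=O(m)$, the lemma follows from (1). ∎

Put $S=D^2$, and take $\Gamma$ from Proposition 5.

**Lemma 9.** For $0<t\le1$, with $J$ ranging over all complex structures,
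$$\min_J\|[S,J]-t\Gamma\|^2=\tfrac14t^2\Lambda_J+O(t^3m).$$

*Proof.* For a block diagonal complex structure $J_0$ and a matrix $T$, write
$$T_\pm=(T\mp J_0TJ_0)/2.$$
These are the orthogonal projections of $T$ onto the matrices commuting and anticommuting with $J_0$. The projections commute with $[S,\cdot\,]$ and do not increase the spectral norm. Also $2J_0T_+=\{J_0,T\}$.

**Upper bound.** Choose $J_0$ attaining $\Lambda_J$. The diagonal blocks of $\Gamma$ vanish, and there are only eight block rows. So dividing each block by the corresponding difference of eigenvalues of $S$ gives a skew $T=O(1)$ with $[S,T]=\Gamma$.

The matrix $L=J_0T_-/2$ is skew, and $[L,J_0]=T_-$. Hence
$$J=e^{tL}J_0e^{-tL}=J_0+tT_-+O(t^2)$$
is a complex structure with $[S,J]-t\Gamma=-t\Gamma_++O(t^2)$. Since $\|\Gamma_+\|^2=\Lambda_J/4$, the upper bound follows.

**Lower bound.** Let $J$ be a minimizer. Comparison with any block diagonal complex structure gives $\|[S,J]\|\le2t\|\Gamma\|=O(t\sqrt m)$. By Lemma 3, $J=J_0+\Delta$, where $J_0$ is a block diagonal complex structure and $\|\Delta\|=O(t\sqrt m)$.

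The equation $J^2=-I$ gives $\{J_0,\Delta\}=-\Delta^2$. Hence $\|\Delta_+\|_*\le\|\Delta\|^2/2=O(t^2m)$. Projecting onto the matrices commuting with $J_0$, we get
$$\begin{aligned}\|[S,J]-t\Gamma\|^2&\ge\|[S,\Delta_+]-t\Gamma_+\|^2\\&\ge t^2\|\Gamma_+\|^2-2t\,\|[S,\Delta_+]\|_*\,\|\Gamma_+\|_2\\&\ge\tfrac14t^2\Lambda_J-O(t^3m).\qquad∎\end{aligned}$$

**Proof of Theorem 1(c).** In Lemma 8, take the skew matrix $A=\zeta[S,\Gamma]$. Then
$$\langle A,J\rangle=\zeta\langle\Gamma,[S,J]\rangle,\qquad\|DJD\|^2=\|S\|^2-\tfrac12\|[S,J]\|^2.$$
With $t=2\zeta/\pi$, completing the square gives
$$-2\pi\langle A,J\rangle-\pi^2\|DJD\|^2=-\pi^2\|S\|^2-2\zeta^2\|\Gamma\|^2+\tfrac{\pi^2}2\|[S,J]-t\Gamma\|^2.$$

Put $a=m\pi^2-\varepsilon^4(\pi^2\|S\|^2+2\zeta^2\|\Gamma\|^2)$. Lemmas 8 and 9 yield
$$2\operatorname{dist}(X,Y)^2=a+\tfrac12\varepsilon^4\zeta^2\Lambda_J+O(\varepsilon^4\zeta^3m+\varepsilon^5m).$$
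Choose $\zeta=\eta^4$ and $\varepsilon=\eta^{12}$. By Proposition 5,
$$2\operatorname{dist}(X,Y)^2=a+\varepsilon^4\zeta^2\eta^2m\,(\mu/N+O(\eta^2)).$$

For a small rational constant $\eta$, the frames $X,Y$ are rational and computable in polynomial time. The last display has the form (4), with $\lambda$ an absolute constant multiple of $m$. Since $\operatorname{dist}(X,Y)^2\le\pi^2m$, the theorem follows. ∎

## References

1. K. Ye, K. S.-W. Wong, L.-H. Lim, *Optimization on flag manifolds*, arXiv:1907.00949; Math. Program. 194 (2022).
2. A. Edelman, T. Arias, S. Smith, *The geometry of algorithms with orthogonality constraints*, SIAM J. Matrix Anal. Appl. 20 (1998).
3. T. Szwagier, X. Pennec, *Rethinking the Riemannian logarithm on flag manifolds as an orthogonal alignment problem*, Geometric Science of Information, 2023.
4. X. Ma, M. Kirby, C. Peterson, *The flag manifold as a tool for analyzing and comparing data sets*, arXiv:2006.14086.
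5. D. Nguyen, *Closed-form geodesics and trust-region method to calculate Riemannian logarithms on Stiefel and its quotient manifolds*, arXiv:2103.13327.
6. R. Zimmermann, *A matrix-algebraic algorithm for the Riemannian logarithm on the Stiefel manifold under the canonical metric*, arXiv:1604.05054.
7. S. Mataigne, R. Zimmermann, N. Miolane, *An efficient algorithm for the Riemannian logarithm on the Stiefel manifold for a family of Riemannian metrics*, arXiv:2403.11730.
8. C. Durán, L. Mata-Lorenzo, L. Recht, *Metric geometry in homogeneous spaces of the unitary group of a C\*-algebra. Part I: Minimal curves*, Adv. Math. 184 (2004).
9. G. Larotonda, *Short curves in homogeneous spaces of the unitary group for unitarily invariant norms*, arXiv:2610.31535.
10. R. T. Wang, L.-H. Lim, *No closed-form formula for Stiefel geodesics*, arXiv:2610.37568.
11. Z. Lai, L.-H. Lim, K. Ye, *Grassmannian optimization is NP-hard*, 2024; Z. Lai, L.-H. Lim, T. Tang, *Stiefel optimization is NP-hard*, 2025.
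12. K. Shu, *The unbalanced Procrustes problem is NP-hard*, arXiv:2612.01913.
13. P. Alimonti, V. Kann, *Some APX-completeness results for cubic graphs*, Theoret. Comput. Sci. 237 (2000).
14. A. Lubotzky, *Discrete Groups, Expanding Graphs and Invariant Measures*, Birkhäuser, 1994.
15. M. Grötschel, L. Lovász, A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.
16. A. Harrow, *Quantum expanders from any classical Cayley graph expander*, Quantum Inf. Comput. 8 (2008).
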